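# Optimal estimation and bootstrap inference for modal regression in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine how well a conditional mode can be learned when nothing but the mode is modeled, and at what computational cost. For linear modal regression with $d$ covariates and skewed, heteroscedastic errors, we show that the minimax rate is $(d/n)^{2/7}$. Although the usual criterion is nonconvex, we attain this rate with $O(nd)$ arithmetic operations. The guarantee holds for all $d\le n$ if the errors are unimodal without flat shoulders. If only the global mode is assumed unique, it holds once $n$ exceeds a fixed power of $d$, and for statistical query algorithms no universal power suffices. A single coefficient can be estimated at the fixed-dimensional rate $n^{-2/7}$ if and only if $d=O(\sqrt n)$. In general its minimax rate is $n^{-2/7}+(d/n)^{4/7}$ up to a logarithmic factor, and a multiplier bootstrap yields simultaneous confidence intervals of nearly this length. Finally, we find the minimax rate over every bounded convex class of nonlinear mode functions.

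## 1 Introduction

### 1.1 Overview

Modal regression describes the most likely value of a response $Y$ given covariates $X\in\mathbb R^d$. Its basic model is
$$Y=X^T\beta+\varepsilon,\qquad \text{the conditional density of $\varepsilon$ given $X$ is largest at }0. \tag{1}$$
The corresponding models for the mean and the median are fitted by convex programming. The standard estimator in (1) is instead the global maximizer of a nonconvex kernel criterion, and the available algorithms are not guaranteed to find it. This obstacle led Ota, Kato and Hara (2019) and Zhang, Kato and Ruppert (2023) to assume that every conditional quantile is linear and to recover the mode from quantile regression. They obtain computable estimators at the price of modeling the whole conditional distribution.

In this paper, we show that this price need not be paid. We work in (1) with three bounded derivatives of the error density, and we assume no symmetry, no error moments and no smoothness in the covariates. Our contributions are as follows.

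1. **Estimation.** The minimax rate for $\beta$ is $(d/n)^{2/7}$, and a single pass through the data attains it. For unimodal errors without flat shoulders this holds for all $d\le n$. For multimodal errors it holds when $n$ exceeds a fixed power of $d$, through a convex relaxation of the kernel criterion (Theorems 1 and 4).
2. **Inference.** A linear contrast has minimax rate $n^{-2/7}+(d/n)^{4/7}$, up to the factor $\log(e+d^2/n)$. There is therefore a phase transition at exactly $d\asymp\sqrt n$. We construct simultaneous bootstrap intervals of nearly minimax length on both sides of it (Theorems 2–4).
3. **Computational limits.** With multimodal errors, statistical query algorithms need a precision corresponding to arbitrarily high powers of $d$, although a sample size proportional to $d$ suffices statistically (Theorem 5).
4. **Nonlinear modes.** Over any bounded convex class of mode functions, the minimax rate is determined by local entropy in $L^{7/2}$ (Theorem 6).

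### 1.2 Literature review

Linear modal regression goes back to Lee (1989). Kemp and Santos Silva (2012) and Yao and Li (2014) developed its limit theory for asymmetric errors and fixed $d$. Their EM-type algorithms come with no guarantee of global optimality. The rate $n^{-2/7}$ is optimal without covariates (Romano, 1988). Chen et al. (2016) studied nonparametric modal regression through kernel density estimation, and Feng, Fan and Suykens (2020) analyzed the kernel criterion over general function classes. We are not aware of earlier minimax rates for (1) with growing $d$, or of a polynomial-time estimator attaining them.

Our starting point is Zhang, Kato and Ruppert (2023). In the linear quantile model, they prove bootstrap validity for many linear combinations of conditional modes when $d^8\,\mathrm{polylog}(n)=o(n)$. We treat the same inference tasks in (1), where unimodal errors allow any $d=o(n)$. Both models contain the linear location-scale family, but neither contains the other.

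Several ingredients have precedents. Tsybakov (1990) estimated an unconditional mode by stochastic approximation. For symmetric errors, Mei, Bai and Montanari (2018) and Compton and Schramm (2026) use the fact that a nonconvex score can point toward the true coefficient. Our relaxation combines a loss in the spirit of the multicategory support vector machine (Lee, Lin and Wahba, 2004) with polynomial approximation as used in agnostic learning (Kalai et al., 2008). Our bias correction is related to the truncated higher-order estimators of Robins et al. (2008). The contrast lower bound uses a characteristic function calculation for random projections, as in Diaconis and Freedman (1984). The query lower bound follows the moment-matching method of Diakonikolas, Kane and Stewart (2017). Diakonikolas et al. (2021, 2026) prove related bounds for contaminated regression, where the density need not have an exactly linear mode. Theorem 6 uses the testing approach of Birgé (1983), and its form parallels the Gaussian result of Neykov (2023).

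### 1.3 Organization

Section 2 defines the estimators. Section 3 states the rates, the linear representation, the bootstrap result and the lower bounds. Section 4 treats nonlinear modes, and Section 5 summarizes. All proofs are in the Appendix.

## 2 Mode estimation via convex relaxation and stochastic approximation

We observe $n\ge\max(d,5)$ independent copies $(X_i,Y_i)$ from (1), with $\beta\in\Theta=\{\theta:\|\theta\|\le C_0\}$. The constants $0<c_0\le1\le C_0$ are those of Assumption 1 below. The tuning constants $T,\eta,k,B,\lambda,\kappa,\rho$ depend only on $(c_0,C_0)$ and are chosen in Appendix B.1. Put
$$K(t)=\tfrac{315}{256}(1-t^2)_+^4,\quad K_h=h^{-1}K(\cdot/h),\quad b=(d/n)^{1/7},\quad \zeta_n=n^{-2/7}+(d/n)^{4/7}.$$
Take five disjoint blocks $I_1,\dots,I_5$ of $N=\lfloor n/5\rfloor$ observations. Given a closed convex set $\Theta'$ and a score $\psi$, a *pass* through a block starts at any $\theta_0\in\Theta'$ and returns $\theta_N$, where
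$$\theta_t=\mathrm{Proj}_{\Theta'}\{\theta_{t-1}+(\kappa t)^{-1}\psi(\theta_{t-1};X_t,Y_t)\}. \tag{2}$$

**Step 1 (start).** From $I_1$ we compute a rough estimate $\check\beta$ in one of three ways.

*Convex start.* Let $y_j=j\eta$ range over $[-T,T]$, with $T/\eta$ an integer. For a real vector $\pi=(\pi_j)$ and $u\in\mathbb R$, define
$$\mathcal L(\pi,u;y)=-\sum_j\pi_jK_\eta(y_j-y)+\Big|u-\sum_j\pi_jy_j\Big|+(C_0+T)\,\mathrm{pen}(\pi),$$
where $\mathrm{pen}(\pi)=2\sum_j(-\pi_j)_++|1-\sum_j\pi_j|$. With $\Phi(x)=(1,x,x^{\otimes2},\dots,x^{\otimes k})$, the function
$$(W,\theta)\mapsto \mathbb E\,\mathcal L(W\Phi(X),X^T\theta;Y)$$
is convex. We minimize it over $\{\|W\|_F\le B\}\times\Theta$ by $N_1=\lceil N/d^k\rceil$ projected stochastic subgradient steps of size $(d^kN_1)^{-1/2}$. Then $\check\beta$ is the $\theta$-component of the average iterate.

*Gradient start.* We make one pass over $\Theta$ with the score
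$$\psi(\theta;x,y)=x\,[K_\lambda'(x^T\theta-y)+\lambda\{1/2-I(y\le x^T\theta)\}].$$

*Exhaustive start.* We maximize $\sum_{i\in I_1}K_\eta(X_i^T\theta-Y_i)$ over an $\eta$-net of $\Theta$ of size $e^{O(d)}$. This start serves only as a statistical benchmark.

**Step 2 (refinement).** The estimator $\hat\beta$ results from one pass through $I_2$ with $\Theta'=\{\theta:\|\theta-\check\beta\|\le\rho\}$, score $xK_b'(x^T\theta-y)$ and $\kappa=c_0^2$.

**Step 3 (correction for inference).** Define
$$\hat G_h=\frac1N\sum_{i\in I_5}K_h'(X_i^T\hat\beta-Y_i)X_i,\qquad \hat H_g=-\frac1N\sum_{i\in I_4}K_g''(X_i^T\hat\beta-Y_i)X_iX_i^T.$$
Compute $\hat H_b$ with $I_3$ in place of $I_4$, raise all eigenvalues below $2c_0^2$ to that value, and call the inverse $M$. Let
$$g_j=2^jn^{-1/7},\qquad l_j=2^{-j}b,\qquad 0\le j\le J=\lfloor\log_2(b/g_0)\rfloor .$$
Put $\hat D_0=\hat G_{l_0}$ and $\hat D_j=\hat G_{l_j}-\hat G_{l_{j-1}}$ for $j\ge1$. For a bandwidth $h\in(0,1]$, set
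$$\tilde\beta=\hat\beta+M\hat G_h+\sum_{j=0}^J(I-M\hat H_{g_j})M\hat D_j. \tag{3}$$

**Remark 1 (The relaxation).** The vector $\pi$ represents a randomized guess of the mode, and the kernel criterion is linear in it. A nearly optimal guess is a function of $x^T\beta$ alone, however irregularly the rest of the density depends on $x$. It can therefore be approximated by polynomials whose degree is free of $n$ and $d$.

**Remark 2 (The correction).** The first two terms of (3) form a Newton step. Its remainder contains a Hessian error of order $b$ times an estimation error of order $b^2$, and $b^3\le n^{-2/7}$ only for $d\le n^{1/3}$. The sum in (3) estimates and removes this product. It pairs a fine bandwidth in one factor with a coarse bandwidth in the other, which controls the bias and the variance together.

## 3 Main results

### 3.1 Notation and conditions

We write $\|\cdot\|$ for the Euclidean and operator norms. Let $f(\cdot\mid x)$ and $F(\cdot\mid x)$ be the conditional density and distribution function of $\varepsilon$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $(c_0,C_0)$.

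**Assumption 1.** (i) $\|\beta\|\le C_0$, and every unit vector $v$ satisfies $\mathbb E(v^TX)^2\ge c_0$ and $\mathbb E\exp\{(v^TX)^2/C_0^2\}\le2$. (ii) $f(\cdot\mid x)\in C^3(\mathbb R)$ and $|f^{(j)}(t\mid x)|\le C_0$ for $j=0,\dots,3$ and all $t,x$. (iii) $f(0\mid x)-f(t\mid x)\ge c_0\min(t^2,1)$ for all $t,x$.

Condition (i) allows an intercept and discrete covariates. Condition (iii) says that the global mode is unique and nondegenerate, uniformly in $x$. It allows other local modes. We use the next assumption only where stated.

**Assumption 2.** For all $t$ and $x$, we have $tf'(t\mid x)\le0$ and
$$|f'(t\mid x)|+[\operatorname{sgn}(t)\{F(t\mid x)-1/2\}]_+\ge c_0\min(|t|,1).$$

Thus the density is unimodal and has no flat shoulder between the mode and the median. Examples are normal, Student and log-normal errors, centered at the mode and multiplied by any scale function bounded away from $0$ and $\infty$.

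We distinguish three cases. In the first two, computing $\tilde\beta$ takes $O(nd^2)$ further operations and one eigendecomposition.

| Case | Assumptions | Start | Sample size | Operations for $\hat\beta$ |
|---|---|---|---|---|
| A | 1 | convex | $n\ge d^{5k}$ | $O(nd)$ |
| B | 1 and 2 | gradient | $n\ge d$ | $O(nd)$ |
| C | 1 | exhaustive | $n\ge d$ | $ne^{O(d)}$ |

### 3.2 Rate of convergence

**Proposition 1 (Global localization).** *In each of Cases A–C, the event $\mathcal E=\{\|\check\beta-\beta\|\le\rho\}$ satisfies $\mathbb P(\mathcal E^c)\le C\zeta_n$.*

**Theorem 1 (Estimation).** *In each of Cases A–C, $\mathbb E\|\hat\beta-\beta\|\le C(d/n)^{2/7}$.*

### 3.3 Uniform linear representation

Let $\mathcal F$ be the $\sigma$-field generated by the first three blocks. Define
$$H=-\mathbb E[f''(0\mid X)XX^T],\qquad \omega=b^2+\|\hat\beta-\beta\|+\|I-MH\|^2 .$$

**Proposition 2 (Linear representation).** *In each of Cases A–C, $\omega\le C$ and $\mathbb E[\omega^2I(\mathcal E)]\le Cb^4$. Moreover,*
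$$\tilde\beta-\beta=M\{\hat G_h-\mathbb E(\hat G_h\mid\mathcal F)\}+R,$$
*where, for any fixed unit vectors $a_1,\dots,a_L$ with $\log(2L)\le n^{6/7}$,*
$$\mathbb E\Big[\max_\ell|a_\ell^TR|\,\Big|\,\mathcal F\Big]\le C\big\{h^2+\omega^2+\omega n^{-1/7}\sqrt{\log(2L)}\big\}.$$

**Theorem 2 (Linear contrasts).** *In each of Cases A–C, the choice $h=n^{-1/7}$ gives $\mathbb E|a^T(\tilde\beta-\beta)|\le C\zeta_n$ for every unit vector $a$.*

### 3.4 Bootstrap inference

Fix nonzero vectors $a_1,\dots,a_L$. Design points give conditional modes, differences of design points give partial effects, and coordinate vectors give coefficients. For $i\in I_5$, put
$$\xi_i=h^{3/2}K_h'(X_i^T\hat\beta-Y_i)MX_i,\qquad \hat\sigma_\ell^2=N^{-1}\sum_{i\in I_5}(a_\ell^T\xi_i)^2 .$$
Draw independent $N(0,1)$ variables $e_i$. Let $\hat q$ be the $(1-\alpha)$-quantile of $\max_\ell|N^{-1/2}\sum_ie_ia_\ell^T\xi_i|/\hat\sigma_\ell$ given the data.

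**Theorem 3 (Validity of the bootstrap).** *Fix $\alpha\in(0,1)$. In any of Cases A–C, suppose that*
$$d/n\to0,\qquad \log^7(Ln)/(nh)\to0,\qquad nh^3\zeta_n^2\log^2(2L)\to0. \tag{4}$$
*Then, uniformly over the distributions in that case,*
$$\mathbb P\Big(|a_\ell^T(\tilde\beta-\beta)|\le\hat q\,\hat\sigma_\ell/\sqrt{Nh^3}\ \text{ for all }\ell\Big)\to1-\alpha .$$
*Also, $\max_\ell\hat q\,\hat\sigma_\ell/\|a_\ell\|=O_P(\sqrt{\log(2L)})$.*

Suppose that $L$ grows polynomially in $n$. Then $h=(n\zeta_n^2\log^3n)^{-1/3}$ satisfies (4) for every $d=o(n)$, and the intervals have length $O_P(\|a_\ell\|\zeta_n\log^2n)$. For fixed $L$, a larger $h$ replaces $\log^2n$ by an arbitrarily slowly diverging factor.

### 3.5 Lower bounds

**Theorem 4 (Minimax lower bounds).** *There are absolute constants $c_*,C_*>0$ such that the following holds when $c_0\le c_*$ and $C_0\ge C_*$. Infima are over all estimators. Suprema are over distributions satisfying Assumptions 1 and 2 with the stated design.*

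*(a) For every design satisfying Assumption 1(i), $\inf\sup\mathbb E\|\hat\beta-\beta\|\ge c(d/n)^{2/7}$.*

*(b) Let $X=(S,Z)$, where $S$ is uniform on $\{-1,1\}$ and independent of $Z\sim N(0,I_{d-1})$. Then*
$$\inf\sup\mathbb E|\hat\beta_1-\beta_1|\ge c\Big\{n^{-2/7}+\frac{(d/n)^{4/7}}{\log(e+d^2/n)}\Big\}.$$
*The same bound holds for the maximal expected length of any confidence interval for $\beta_1$ with uniform coverage at least $0.9$.*

Note that $(d/n)^{4/7}=n^{-2/7}(d^2/n)^{2/7}$. Theorems 2 and 4 therefore show that *the rate $n^{-2/7}$ is attainable for a coefficient if and only if $d=O(\sqrt n)$.* This differs from mean regression with bounded error variance, where a known isotropic design gives each coefficient the rate $n^{-1/2}$ in every dimension.

We next examine the sample size required in Case A. A *statistical query algorithm* with tolerance $\tau$ adaptively submits functions $q:\mathbb R^{d+1}\to[-1,1]$. For each, it receives an arbitrary number within $\tau$ of $\mathbb Eq(X,Y)$. This is the standard abstraction of methods that use the data through averages, such as gradient, EM and moment methods.

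**Theorem 5 (Computational lower bound).** *For every $\nu\ge1$ there is $C_0$ such that the following holds for all large $d$. Consider any statistical query algorithm making at most $e^{\sqrt d/8}$ queries of tolerance $d^{-\nu}$. There is a distribution satisfying Assumption 1 with $c_0=1$ and $X\sim N(0,I_d)$, together with valid answers, for which its output is farther than $1/2$ from $\beta$ with probability $1-o(1)$.*

By Case C, the same distributions can be learned to this accuracy from $O(d)$ observations.

## 4 Extension to nonlinear mode functions

Let $X$ have any fixed, known distribution. Suppose that $Y=m(X)+\varepsilon$, where $\varepsilon$ satisfies Assumption 1(ii)–(iii) and $m$ belongs to a convex set $\mathcal M$ of functions bounded by $C_0$. Put $\|u\|_*=(\mathbb E|u(X)|^{7/2})^{2/7}$, and suppose that $\mathcal M$ has positive diameter in this norm.

Let $\mathcal N(\epsilon)$ be the largest number of elements of $\mathcal M$ that are more than $\epsilon/2$ apart and lie in one closed ball of radius $\epsilon$ centered in $\mathcal M$. Define
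$$\epsilon_n=\sup\{\epsilon>0:n\epsilon^{7/2}\le\log\mathcal N(\epsilon)\}.$$

**Theorem 6 (General mode functions).** *If $c_0\le c_*$ and $C_0\ge C_*$, then*
$$c\,\epsilon_n\le\inf_{\hat m}\sup\mathbb E\|\hat m-m\|_*\le C\epsilon_n .$$

Only the complexity of the mode function enters the rate. For a Hölder ball of order $s$ on $[0,1]^p$ with uniform design, the classical entropy bounds give $\log\mathcal N(\epsilon)\asymp\epsilon^{-p/s}$, and hence $\epsilon_n\asymp n^{-2s/(7s+2p)}$. At $s=2$ this is the rate $n^{-2/(p+7)}$ that Chen et al. (2016) obtain from four derivatives of the joint density. Here the error density need not even be continuous in $x$.

## 5 Summary

Linear modal regression admits minimax estimation and nearly minimax simultaneous inference in polynomial time, without a model for the rest of the conditional distribution. Some questions remain. Our contrast bounds differ by $\log(e+d^2/n)$ when $d\gg\sqrt n$. The tuning constants depend on $(c_0,C_0)$, and we do not address their data-driven choice. The degree $k$ may be large, so the convex start establishes tractability but may not be practical. Theorem 6 makes no computational claim.

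## Appendix A. Technical tools

Fix $\theta$ and put $\delta=\theta-\beta$. A change of variables gives, for $j\le2$,
$$\mathbb E[K_h^{(j)}(X^T\theta-Y)\mid X]=(K_h*f^{(j)})(X^T\delta\mid X),\qquad \mathbb E[|K_h^{(j)}(X^T\theta-Y)|^p\mid X]\le C^ph^{1-p(j+1)}. \tag{5}$$
Define $G_h=\mathbb E[K_h'(X^T\theta-Y)X]$, $G_0=\mathbb E[f'(X^T\delta\mid X)X]$ and $H_h=-\mathbb E[K_h''(X^T\theta-Y)XX^T]$.

Assumption 1(iii) gives $f'(0\mid x)=0$ and $-f''(0\mid x)\ge2c_0$, so $2c_0^2I\preceq H\preceq CI$. Taylor's theorem, the symmetry of $K$ and Hölder's inequality yield a constant $C_1$ such that
$$\|G_h-G_0\|\le C_1h^2,\qquad \|G_0+H\delta\|\le C_1\|\delta\|^2,\qquad \|H_h-H\|\le C_1(h+\|\delta\|). \tag{6}$$
By the Paley–Zygmund inequality, $\mathbb P\{(v^TX)^2\ge c_0/2\}\ge c$ for unit $v$. Hence
$$\mathbb E\min\{(X^T\delta)^2,1\}\ge c\|\delta\|^2\qquad\text{for }\theta\in\Theta. \tag{7}$$

**Lemma 1 (Stochastic approximation).** *Let $\beta\in\Theta'$ and $\mathbb E\|\psi(\theta)\|^2\le v$ on $\Theta'$. Suppose that $-\delta^T\mathbb E\psi(\theta)\ge\kappa\|\delta\|^2$ whenever $\theta\in\Theta'$ and $\|\delta\|\ge u$. Then (2) satisfies $\mathbb E(\|\theta_N-\beta\|-u)_+^2\le v/(\kappa^2N)$.*

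*Proof.* The function $V(\theta)=(\|\delta\|-u)_+^2$ has the 2-Lipschitz gradient $2(1-u/\|\delta\|)_+\delta$, so $\nabla V^T\mathbb E\psi\le-2\kappa V$. Projection onto $\Theta'$ does not increase $V$. Thus
$$\mathbb EV(\theta_t)\le(1-2/t)\,\mathbb EV(\theta_{t-1})+v/(\kappa t)^2,$$
and the claim follows by induction. ∎

**Lemma 2 (Maximal inequality).** *Let $\bar z_1,\dots,\bar z_L$ be averages of $N$ independent copies of variables satisfying $\mathbb E|z_\ell|^p\le p!\,hA^p$ for all integers $p\ge2$. If $\log(2L)\le CNh$, then $\max_\ell|\bar z_\ell-\mathbb Ez_\ell|$ has $L^4$-norm at most $CA\sqrt{h\log(2L)/N}$.*

*Proof.* By Bernstein's inequality, each deviation exceeds $CA(\sqrt{ht/N}+t/N)$ with probability at most $2e^{-t}$. Take a union bound and integrate. ∎

By (5), for unit $u,v$ the lemma applies to $(u^TX)K_h'$ with $A=Ch^{-2}$. It applies to $(u^TX)(v^TX)K_h''$ with $A=Ch^{-3}$, and to $h^3(u^TX)(v^TX)(K_h')^2$ with $A=Ch^{-1}$.

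**Lemma 3 (Gaussian tools).** *Consider centered vectors in $\mathbb R^p$, $p\ge3$, whose coordinates have variance at least $\sigma^2>0$. Constants here depend only on $\sigma$.*

*(a) Suppose that $A\ge1$, $\mathbb E|z_j|^{2+i}\le A^i$ for $i=1,2$, and $\mathbb Ee^{|z_j|/A}\le2$ for all $j$. On every rectangle, the law of the normalized sum of $N$ independent copies of $z$ differs from the Gaussian law with the same covariance by at most $C\{A^2\log^7(pN)/N\}^{1/6}$.*

*(b) For Gaussian $z$, the probability that $\max_j|z_j|$ lies in a given interval of length $t$ is at most $Ct\sqrt{\log p}$.*

*(c) Two Gaussian laws whose covariances differ entrywise by at most $\Delta$ differ on rectangles by at most $C\Delta^{1/3}\log^{2/3}p$.*

*Proof.* See Proposition 2.1, Lemma A.1 and the proof of Theorem 4.1 in Chernozhukov, Chetverikov and Kato (2017). ∎

**Lemma 4 (A Fano-type bound).** *Let $\gamma\sim\Pi_0$. Given $\gamma$, observe at most $n$ independent draws from $P_\gamma$, where $\chi^2(P_\gamma,Q)\le D/n$ for a fixed $Q$. For any randomized estimator $\gamma'$, the probability that $\gamma$ lies within distance $t$ of $\gamma'$ is at most $e^{D/2}\sup_u\Pi_0\{\mathrm{ball}(u,t)\}^{1/2}$.*

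*Proof.* Apply the Cauchy–Schwarz inequality under the law in which the data come from $Q$ independently of $\gamma$. The likelihood ratio has second moment at most $(1+D/n)^n\le e^D$. ∎

## Appendix B. Proofs for Section 3

### B.1 Proofs of Proposition 1 and Theorem 1

Set $\rho=c_0^2/(4C_1)$.

**Case A.** Take $T\ge1$. Until $T$ and $\eta$ are fixed, constants do not depend on them. Write $m=x^T\beta$ and $p_j=\mathbb E[K_\eta(y_j-Y)\mid X=x]$. Then $0\le p_j\le C_0$ and $|p_j-f(y_j-m\mid x)|\le C_0\eta$. Define
$$\mathcal R_x(\pi,u)=f(0\mid x)+\mathbb E[\mathcal L(\pi,u;Y)\mid X=x],\qquad \mathcal R(W,\theta)=\mathbb E\,\mathcal R_X(W\Phi(X),X^T\theta).$$

*Step 1: a small risk localizes $\theta$.* For any $\pi$ there is a probability vector $\bar\pi$ with $\|\pi-\bar\pi\|_1\le\mathrm{pen}(\pi)$: set the negative entries to zero, then add or remove mass. The unpenalized part of $\mathcal R_x$ is $(C_0+T)$-Lipschitz in $\pi$ for the $\ell^1$-norm. With $\bar y=\sum_j\bar\pi_jy_j$, we obtain
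$$\mathcal R_x(\pi,u)\ge\mathcal R_x(\bar\pi,u)\ge c_0\sum_j\bar\pi_j\min\{(y_j-m)^2,1\}+|u-\bar y|-C_0\eta .$$
If $|m|\le T$, Jensen's inequality bounds the sum below by $(\bar y-m)^2/(4T^2)$. Also $\min\{(u-m)^2,1\}\le2(\bar y-m)^2+2|u-\bar y|$. Therefore, for every $x$,
$$\mathcal R_x(\pi,u)\ge\frac{c_0}{8T^2}\big[\min\{(u-m)^2,1\}-I(|m|>T)\big]-C_0\eta .$$
By (7), for all $W$ and all $\theta\in\Theta$,
$$\|\theta-\beta\|^2\le CT^2\{\mathcal R(W,\theta)+C_0\eta\}+Ce^{-cT^2}. \tag{8}$$

*Step 2: a small risk is attainable.* Let $\pi^*(t)$ be the vector of linear interpolation weights of $t$ on the grid, after clipping $t$ to $[-T,T]$. It is a continuous function of $t$ with values in the probability vectors, and
$$\mathcal R_x(\pi^*(m),m)\le2C_0\eta+(C_0+|m|)I(|m|>T).$$
For $a>0$, polynomials times $e^{-at^2}$ are dense among continuous functions vanishing at infinity. Indeed, if a finite signed measure $\mu$ annihilates them, the Fourier transform of $e^{-at^2}\mu(dt)$ is entire with all derivatives zero at the origin, so $\mu=0$. Hence there are polynomials $P_j$, depending only on $(T,\eta,C_0)$, such that
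$$\sum_j|P_j(t)-\pi_j^*(t)|\le\eta\,(C_0+T)^{-1}e^{t^2/C_0^4}\qquad\text{for all }t.$$
Let $k\ge1$ bound their degrees. Since $\|\beta^{\otimes i}\|\le C_0^i$, we can write $(P_j(x^T\beta))_j=W^*\Phi(x)$ with $\|W^*\|_F\le B$, where $B$ is free of $d$ and $\beta$.

The function $\mathcal R_x$ is $4(C_0+T)$-Lipschitz in $\pi$, and $\mathbb Ee^{(X^T\beta)^2/C_0^4}\le2$. Thus $\mathcal R(W^*,\beta)\le C\eta+Ce^{-cT^2}$. By (8), every feasible point whose risk is within $\eta$ of the minimum satisfies
$$\|\theta-\beta\|^2\le CT^2(\eta+e^{-cT^2}).$$
Fix $T$ large and then $\eta$ small so that this is at most $\rho^2$.

*Step 3: optimization.* The feasible set has bounded diameter. The stochastic subgradients have second moment at most $C\,\mathbb E\|\Phi(X)\|^2\le Cd^k$. For a convex problem with diameter $D$ and second moment bound $v$, the average of $N_1$ projected subgradient iterates with step $\gamma$ has expected excess risk at most $D^2/(2N_1\gamma)+\gamma v/2$ (Nemirovski et al., 2009). Here this is at most $C(d^k/N_1)^{1/2}$. By Markov's inequality and $n\ge d^{5k}$,
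$$\mathbb P(\mathcal E^c)\le Cd^kn^{-1/2}\le Cn^{-3/10}\le C\zeta_n .$$
The cost is $O(N_1d^k)=O(n)$.

**Case B.** Take $\lambda\le c_0/2$. Put $A=|f'(t\mid x)|$ and $A'=\operatorname{sgn}(t)\{F(t\mid x)-1/2\}\ge-1/2$. We claim that
$$|t|(A+\lambda A')\ge\lambda c_0\min(t^2,1)-\lambda^2/c_0 .$$
For $A'\ge0$ this is immediate from Assumption 2. For $A'<0$ we have $A\ge c_0\min(|t|,1)$. If moreover $|t|\ge\lambda/c_0$, then $A+\lambda A'\ge A/2$. Otherwise $|t|\lambda A'\ge-\lambda^2/c_0$. This proves the claim.

Together with (6) and (7), the claim gives $-\delta^T\mathbb E\psi(\theta)\ge c\lambda\|\delta\|^2-C\lambda^2$ on $\Theta$. For small fixed $\lambda$, Lemma 1 applies with $u=\rho/2$, $\kappa=c\lambda/2$ and $v=Cd$. Markov's inequality gives $\mathbb P(\mathcal E^c)\le Cd/n\le C\zeta_n$.

**Case C.** The expected criterion per observation is $\mathbb Ef(X^T\delta\mid X)+O(\eta)$. Suppose that the sample averages are within $\eta$ of their means on the net. Comparison with the net point nearest $\beta$, together with (7), gives $\|\check\beta-\beta\|^2\le C\eta$, which is at most $\rho^2$ for small $\eta$. By Hoeffding's inequality, $\mathbb P(\mathcal E^c)\le\min(1,2e^{Cd-cn})\le Cd/n$. This proves Proposition 1. ∎

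**Proof of Theorem 1.** On $\mathcal E$, the set $\Theta'$ of the refinement pass contains $\beta$, and $\|\delta\|\le2\rho$ on it. By (6),
$$-\delta^TG_b\ge2c_0^2\|\delta\|^2-C_1\|\delta\|^3-C_1b^2\|\delta\|\ge c_0^2\|\delta\|^2\qquad\text{if }\|\delta\|\ge2C_1b^2/c_0^2 .$$
By (5), Lemma 1 applies with $v=Cd/b^3$. Since $d/n=b^7$,
$$\mathbb E[\|\hat\beta-\beta\|^2I(\mathcal E)]\le Cb^4+Cd/(nb^3)\le Cb^4. \tag{9}$$
Finally, $\|\hat\beta-\beta\|\le2C_0+\rho$ always, and $\mathbb P(\mathcal E^c)\le C\zeta_n\le Cb^2$. ∎

### B.2 Proofs of Proposition 2 and Theorem 2

From now on $\theta=\hat\beta$ in (5) and (6), and $\Gamma=I-MH$.

*Step 1: the size of $\omega$.* Apply Lemma 2 on $I_3$ to the quadratic forms indexed by a $1/4$-net of the sphere of size at most $9^d$. This is allowed because $d\le nb$. With (6), the error of the Hessian estimate has conditional $L^4$-norm at most
$$C\{\sqrt{d/(nb^5)}+b+\|\delta\|\}\le C(b+\|\delta\|).$$
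Raising the eigenvalues at most doubles this error, because $H\succeq2c_0^2I$. Since $\|M\|\le C$ and $\Gamma=M(M^{-1}-H)$, the same bound holds for $\|\Gamma\|$. Both $\delta$ and $\Gamma$ are bounded. Hence $\omega\le C$, and (9) gives $\mathbb E[\omega^2I(\mathcal E)]\le Cb^4$.

In the next two steps we condition on $\mathcal F$ and write $D_j=\mathbb E\hat D_j$. We use
$$g_0\le g_j,\,l_j\le b\le\omega^{1/2},\qquad l_J<2g_0,\qquad ng_0^7=1 .$$

*Step 2: the mean of $R$.* The blocks $I_4$ and $I_5$ are independent, and $\sum_jD_j=G_{l_J}$. Therefore
$$\mathbb ER=\delta+MG_h+\Gamma MG_{l_J}+\sum_jM(H-H_{g_j})MD_j .$$
By (6), the first three terms equal $\Gamma^2\delta+O(h^2+\|\delta\|^2+\|\Gamma\|l_J^2)$, which is $O(h^2+\omega^2+\omega g_0)$. Again by (6),
$$\|D_j\|\le C4^{-j}\omega,\qquad \|H-H_{g_j}\|\le C(2^jg_0+\omega).$$
The last sum is therefore $O(\omega g_0+\omega^2)$.

*Step 3: the fluctuation of $R$.* We have
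$$R-\mathbb ER=\sum_j(I-MH_{g_j})M(\hat D_j-D_j)-\sum_jM(\hat H_{g_j}-H_{g_j})M\hat D_j .$$
Put $\Lambda=\sqrt{\log(2L)}$, and note that $\Lambda^2\le ng_0$. Since $\|I-MH_{g_j}\|\le C\omega^{1/2}$, Lemma 2 bounds the expected maximal contrast of the first sum by
$$C\Lambda\omega^{1/2}\sum_j(nl_j^3)^{-1/2}\le C\Lambda\omega^{1/2}g_0^2\le C\Lambda\omega g_0 .$$
For the second sum, (5) gives $\mathbb E\|\hat D_j\|\le C\omega+C\sqrt{d/(nl_j^3)}\le C2^{3j/2}\omega$. Applying Lemma 2 to $I_4$, conditionally on $I_5$, bounds its contribution by
$$C\Lambda\sum_j(ng_j^5)^{-1/2}2^{3j/2}\omega=C\Lambda\omega g_0\sum_j2^{-j}.$$
This proves Proposition 2. ∎

For Theorem 2, take $L=1$ and $h=g_0$. The linear term has conditional standard deviation at most $C(nh^3)^{-1/2}=Cn^{-2/7}$. For the remainder, use $\omega g_0\le\omega^2+g_0^2$ and $\mathbb E\omega^2\le Cb^4+C\,\mathbb P(\mathcal E^c)\le C\zeta_n$. ∎

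### B.3 Proof of Theorem 3

It suffices to consider an arbitrary sequence of distributions. We may assume that $\|a_\ell\|=1$ and, by repeating contrasts, that $L\ge3$. Condition (4) implies $h\le n^{-1/7}$ eventually and $h^3\log^2L\to0$.

Choose $A_n\to\infty$ so slowly that $A_nb^2\to0$ and $A_n^2\sqrt{nh^3}\,\zeta_n\log L\to0$. By Propositions 1 and 2, $\omega\le A_nb^2$ with probability tending to one. Condition on any sequence of realizations of $\mathcal F$ with this property. Proposition 2 gives
$$\sqrt{Nh^3}\max_\ell|a_\ell^TR|=o_P(1/\sqrt{\log L}). \tag{10}$$

Let $V$ be the covariance matrix of $(a_\ell^T\xi_i)_\ell$. Assumption 1(iii) implies $f(0\mid x)\ge c_0$. With $v=Ma_\ell$,
$$\mathbb E(a_\ell^T\xi_i)^2=\mathbb E\Big[(v^TX)^2\int K'(u)^2f(X^T\delta-hu\mid X)\,du\Big]\ge\|v\|^2\{c-C(h+\|\delta\|)\}.$$
Moreover, $\|Hv\|\ge1-\|\Gamma\|\to1$ and $|\mathbb Ea_\ell^T\xi_i|\le Ch^{3/2}$. Hence $c\le V_{\ell\ell}\le C$. By (5), Lemma 3(a) applies to the centered vectors with $A=Ch^{-1/2}$.

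Let $\hat V$ be the uncentered sample second moment matrix of $(a_\ell^T\xi_i)_\ell$. Lemma 2 gives
$$\max_{\ell,\ell'}|\hat V_{\ell\ell'}-V_{\ell\ell'}|=O_P\{\sqrt{\log L/(nh)}+h^3\}=o_P(\log^{-2}L). \tag{11}$$

Let $\Psi$ be the continuous distribution function of $\max_\ell|z_\ell|/V_{\ell\ell}^{1/2}$ for $z\sim N(0,V)$. By Lemma 3(a), the distribution function of
$$T_0=\max_\ell\Big|N^{-1/2}\sum_ia_\ell^T(\xi_i-\mathbb E\xi_i)\Big|\Big/V_{\ell\ell}^{1/2}$$
is uniformly within $o(1)$ of $\Psi$. In particular $T_0=O_P(\sqrt{\log L})$. By (10) and (11), the statistic $T_1=\max_\ell\sqrt{Nh^3}\,|a_\ell^T(\tilde\beta-\beta)|/\hat\sigma_\ell$ equals $T_0+o_P(1/\sqrt{\log L})$. Lemma 3(b) transfers the approximation to $T_1$.

By Lemma 3(c) and (11), the bootstrap distribution function is uniformly within $o_P(1)$ of $\Psi$. For every small $t>0$, $\hat q$ therefore lies between the $(1-\alpha\pm t)$-quantiles of $\Psi$ with probability tending to one. This gives $\mathbb P(T_1\le\hat q)\to1-\alpha$. The last assertion follows from (11) and the union bound $\hat q\le\sqrt{2\log(2L/\alpha)}$. ∎

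### B.4 Proof of Theorem 4

Call a density $q\in C^3$ *regular with mode $m$* if, for absolute constants and all $t$,
$$\max_{j\le3}|q^{(j)}|\le C,\qquad c\le(1+t^2)q(m+t)\le C,\qquad -tq'(m+t)\ge\frac{ct^2}{1+t^4}.$$
Integrating the last inequality gives Assumption 1(iii). Assumption 2 follows from the last inequality for bounded $t$, and from the tail bound for large $|t|$. This determines $c_*$ and $C_*$, with $C_*\ge2$.

Fix a smooth even density $f_0$ such that $f_0'<0$ on $(0,\infty)$, $f_0'(y)=-\kappa_0y$ on $[-1,1]$, and $f_0(y)$ is proportional to $y^{-2}$ for large $|y|$. Fix a real odd Schwartz function $\phi$ with $\phi'(0)=1$ whose Fourier transform vanishes on $[-1,1]$. Put $\phi_s(t)=\kappa_0s^3\phi(t/s)$.

**Lemma 5.** *There is an absolute $\mu_0\in(0,1)$ such that for each $r\in(0,\mu_0]$ there are densities $(q_\mu)_{\mu\in\mathbb R}$, with $q_0=f_0$, having the following properties for all $s\in(0,r]$.*

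*(a) $q_\mu$ is regular with mode $\mu$.*

*(b) $q_\mu\pm\phi_s(\cdot-\mu)$ is regular with mode $\mu\pm t_s$, where $t_s\in[s^2/2,2s^2]$ does not depend on $\mu$.*

*(c) Each of these densities has $\chi^2$-divergence at most $C(|\mu|+r)^{7/2}$ from $f_0$.*

*Proof.* For $|\mu|>\mu_0$, put $q_\mu=f_0(\cdot-\mu)$. Its divergence is at most $C(1+\mu^2)\le C|\mu|^{7/2}$.

For $|\mu|\le\mu_0$, let $w=\sqrt{|\mu|+r}$. Fix a smooth odd function $\varsigma$ supported in $[-1,1]$ with $\varsigma(u)=u$ on $[-1/2,1/2]$, and put
$$q_\mu(y)=f_0(y)+\kappa_0\mu w\,\varsigma(y/w).$$
Since $|\mu|\le w^2$, three derivatives are bounded and the divergence is at most $Cw^7$. For $|y|\le w/2$ we have $q_\mu'(y)=-\kappa_0(y-\mu)$. For $w/2\le|y|\le w$, the perturbation of $f_0'$ is $O(w^2)$, while $|f_0'|\ge\kappa_0w/2$. This proves (a) for small $\mu_0$. In both cases, $q_\mu'(\mu+t)=-\kappa_0t$ for $|t|\le\sqrt r/4$.

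On that range, the density in (b) has derivative $-\kappa_0\{t\mp s^2\phi'(t/s)\}$. The expression in braces has slope in $[1/2,3/2]$, so it has a single zero. As $\phi'$ is even, the zeros for the two signs are $\pm t_s$ with $t_s\in[s^2/2,2s^2]$. Outside that range,
$$|\phi_s'(t)|\le Cs^2/(1+t^4)\le Cr^{3/2}|t|/(1+t^4),$$
which is negligible compared with $|q_\mu'(\mu+t)|$. Also $\int\phi_s=0$, $|\phi_s(t)|\le Cs^3/(1+t^2)$, and three derivatives of $\phi_s$ are bounded. This proves (b). Finally, $\int\phi_s(y-\mu)^2/f_0(y)\,dy\le Cs^7(1+\mu^2)$, which completes (c). ∎

**Part (a).** Set $r=\mu_0(d/n)^{2/7}$. Draw $\beta$ uniformly from the ball of radius $r$, and let $Y$ have conditional density $q_{X^T\beta}$. The divergence of one observation from $P_X\otimes f_0$ is at most $Cr^{7/2}\le Cd/n$. By Lemma 4, any estimator lies within $ar$ of $\beta$ with probability at most $e^{Cd}a^{d/2}$. This is below $1/2$ for a small constant $a$.

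**Part (b).** It suffices to exhibit two priors, with $\beta_1=0$ under one and $\beta_1=t$ under the other, whose sample laws have Kullback–Leibler divergence at most $1/2$. Their total variation distance is then at most $1/2$, so the risk is at least $t/8$. An interval with coverage $0.9$ contains both $0$ and $t$ with probability at least $0.3$ under the first law.

For $t=cn^{-2/7}$, use $q_{X^T\beta}$ with $r=t$ and $\beta\in\{0,te_1\}$. By Lemma 5(c) the divergence is at most $Cnt^{7/2}\le1/2$. This also settles $d=1$.

Now let $d\ge2$ and $r=\mu_0(d/n)^{2/7}$. Draw $\gamma$ uniformly from the ball of radius $r$ in $\mathbb R^{d-1}$. Let $\bar P_0$ and $\bar P_1$ be the sample laws, averaged over $\gamma$, for the conditional densities
$$q_{Z^T\gamma}(y)\qquad\text{and}\qquad q_{Z^T\gamma}(y)+S\phi_s(y-Z^T\gamma).$$
By Lemma 5, these correspond to $\beta=(0,\gamma)$ and $\beta=(t_s,\gamma)$. Expectations below are under $\bar P_1$.

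*Step 1: reduction to one observation.* The array $(Y_i,Z_i)_{i\le n}$ has the same law under $\bar P_0$ and $\bar P_1$. Under $\bar P_0$, the signs are independent of it and of each other. A sign with mean $u$ has divergence at most $u^2$ from a uniform sign. The chain rule, Jensen's inequality and exchangeability give
$$\mathrm{KL}(\bar P_1,\bar P_0)\le n\,\mathbb E\big[\mathbb E(S_n\mid\text{all data except }S_n)^2\big].$$
Let $\Pi$ be the posterior of $\gamma$ given the first $n-1$ observations, and define
$$U(y)=\int\phi_s(y-Z_n^T\gamma)\,\Pi(d\gamma),\qquad Q(y)=\int q_{Z_n^T\gamma}(y)\,\Pi(d\gamma).$$
Given those observations and $Z_n$, the pair $(S_n,Y_n)$ has density $\{Q(y)+S_nU(y)\}/2$. Hence
$$\mathrm{KL}(\bar P_1,\bar P_0)\le n\,\mathbb E\int\frac{U^2}{Q}\le n\Big(\mathbb E\int U^2\Big)^{1/2}\Big(\mathbb E\int\frac{U^2}{Q^2}\Big)^{1/2}. \tag{12}$$

*Step 2: posterior uncertainty hides the perturbation.* Let $\gamma,\gamma'$ be independent draws from $\Pi$. They are independent of $Z_n$. Jensen's inequality and the lower bound on regular densities give
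$$\mathbb E\int\frac{U^2}{Q^2}\le C\,\mathbb E\int\phi_s(y-Z_n^T\gamma)^2\{1+(y-Z_n^T\gamma')^2\}^2dy\le Cs^7 .$$
The Fourier transform $\hat\phi_s$ vanishes on $[-1/s,1/s]$. By Plancherel's identity and the normality of $Z_n$,
$$\mathbb E\int U^2=\frac1{2\pi}\int|\hat\phi_s(\xi)|^2\,\mathbb Ee^{-\xi^2\|\gamma-\gamma'\|^2/2}\,d\xi\le Cs^7\,\mathbb Ee^{-\|\gamma-\gamma'\|^2/(2s^2)} .$$
The pair $(\gamma,\gamma')$ has the law of the true parameter together with one posterior draw, and a posterior draw is a randomized estimator. Lemmas 4 and 5(c) therefore give
$$\mathbb P(\|\gamma-\gamma'\|\le ar)\le e^{Cd}a^{(d-1)/2}\le e^{-d}$$
for a small constant $a$. Substituting into (12),
$$\mathrm{KL}(\bar P_1,\bar P_0)\le Cns^7\{e^{-a^2r^2/(4s^2)}+e^{-d/2}\}.$$

*Step 3: choice of $s$.* Take $s^2=a'r^2/\log(e+d^2/n)$ with $a'\le a^2/4$. Since $nr^7\le d^2/n$, the last bound is at most $C(a')^{7/2}(1+d^2e^{-d/2})$. This is below $1/2$ for small $a'$. As $t_s\ge s^2/2$, the proof is complete. ∎

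### B.5 Proof of Theorem 5

Let $k=\lceil8\nu\rceil$; constants here may depend on $k$. Let $Z\sim N(0,1)$ have density $\varphi$, and let $\mathrm H_j$ be the orthonormal Hermite polynomials.

*Step 1: a density with mode $z$ and matching moments.* Let $g$ be the $N(0,4)$ density and $\bar K=K/K(0)$. Since the $\mathrm H_j$ are linearly independent on $[-1,1]$, there are bounded functions $b_j$ with $\mathbb E[b_j(Z)\mathrm H_i(Z)]=I(i=j)$ for $1\le i,j\le k$. For small $w>0$ and Borel $u$ with $\|u\|_\infty\le1$, define
$$S_u(y,z)=\bar K\Big(\frac{y-z}{w}\Big)\{w^{-1/2}+u(z)(y-z)\},\qquad a_j(y)=\mathbb E[S_u(y,Z)\mathrm H_j(Z)],$$
$$B_u(y,z)=(1-\alpha)g(y)-\sum_{j=1}^ka_j(y)b_j(z),\qquad \alpha=w^{1/2}\int\bar K .$$
We have $S_u\ge0$ and $\int S_u\,dy=\alpha$, so $\int a_j=0$. Also $|a_j|\le Cw^{1/2}g$, so $B_u\ge g/2$ for small $w$. Thus $p(y\mid z)=S_u+B_u$ is a density in $y$, and
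$$\mathbb E[p(y\mid Z)\mathrm H_j(Z)]=0\qquad\text{for all }y\text{ and }1\le j\le k. \tag{13}$$

The function $a_j$ is a sum of two convolutions. The first does not involve $u$. Its first three derivatives are $O(w^{1/2})$, as one sees by differentiating the factor $\mathrm H_j\varphi$. The second is linear in $u$, and its $i$th derivative is $O(w^{2-i}\|u\|_\infty)$. For small $w$, the map sending $u$ to $z\mapsto-\partial_yB_u(z,z)$ therefore preserves the unit ball of the supremum norm and has Lipschitz constant $Cw<1$.

Take $u$ to be its fixed point, and write $p(z+t\mid z)=w^{-1/2}\bar K(t/w)+E(t)$. Then $E'(0)=0$, $|E|\le C$ and $|E''|\le C/w$. Since $1-\bar K(t)\ge\min(t^2,1)$,
$$p(z\mid z)-p(z+t\mid z)\ge(w^{-1/2}-C)\min(t^2/w^2,1)\ge\min(t^2,1)$$
for small fixed $w$. For a unit vector $v$, let $P_v$ have $X\sim N(0,I_d)$ and conditional density $p(\cdot\mid v^TX)$. It satisfies Assumption 1 with $\beta=v$, $c_0=1$ and $C_0$ depending only on $k$.

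*Step 2: queries.* Put $\bar p(y)=\mathbb Ep(y\mid Z)\ge g(y)/2$, $P_0=N(0,I_d)\otimes\bar p$ and $R_v=dP_v/dP_0-1$. The quantity $\chi=\mathbb E_0R_v^2$ is free of $v$ and $d$. It is finite because $\mathbb E\sup_{|y-Z|\le1}g(y)^{-1}<\infty$.

By (13), the Hermite expansion of $R_v$ in $v^TX$ contains only degrees above $k$. Since $\mathbb E[\mathrm H_i(v^TX)\mathrm H_j(v'^TX)]=I(i=j)(v^Tv')^j$, we get $|\mathbb E_0R_vR_{v'}|\le\chi|v^Tv'|^{k+1}$.

Hoeffding's inequality for random sign vectors gives a set $\mathcal V$ of $\lfloor e^{\sqrt d/4}\rfloor$ unit vectors with pairwise inner products at most $d^{-1/4}$ in absolute value. Let $\tau=d^{-\nu}$ and fix a query $q$. Suppose that $m$ vectors in $\mathcal V$ satisfy $\mathbb E_0qR_v>\tau$. Summing over them, for large $d$,
$$m^2\tau^2\le\mathbb E_0\Big(\sum R_v\Big)^2\le\chi m+\chi m^2d^{-(k+1)/4}\le\chi m+m^2\tau^2/2 .$$
The same holds for $-q$. Hence $\mathbb E_0q$ is a valid answer for all but $4\chi/\tau^2$ vectors in $\mathcal V$.

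Answer $\mathbb E_0q$ whenever this is valid, and draw $v$ uniformly from $\mathcal V$. With probability $1-o(1)$, the run coincides with one that does not depend on $v$. The output of that run is within $1/2$ of at most one element of $\mathcal V$. ∎

## Appendix C. Proof for Section 4

Shrinking a packing toward its center shows that $\mathcal N$ is nonincreasing. Also $0<\epsilon_n<\infty$.

**Lower bound.** Take $\epsilon\ge\epsilon_n/2$ with $n\epsilon^{7/2}\le\log\mathcal N(\epsilon)$. Take a finite packing as in the definition of $\mathcal N$, with center $m_0$ and size $Q\ge\max(2,e^{n\epsilon^{7/2}})$. Shrink it toward $m_0$ by a small factor $a$. To each resulting function $m$ attach the conditional density $q_{m(x)-m_0(x)}(y-m_0(x))$ of Lemma 5, with $r=\min(a\epsilon,\mu_0)$.

The divergence of one observation from the law with conditional density $f_0(y-m_0(x))$ is at most $C(a\epsilon)^{7/2}$. By Lemma 4, under the uniform prior any estimator is within $a\epsilon/4$ of $m$ with probability at most $Q^{Ca^{7/2}-1/2}$. For small $a$ this is at most $2^{-1/4}$.

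**Upper bound.** Put $\epsilon=2\epsilon_n$ and $D=n\epsilon^{7/2}>\log\mathcal N(\epsilon)$. If $\mathcal N(\epsilon)=1$, convexity bounds the diameter of $\mathcal M$ by $\epsilon/2$, and any fixed element of $\mathcal M$ serves as the estimator. We may thus assume $D\ge\log2$.

Let $\mathcal G$ be a maximal subset of $\mathcal M$ whose elements are more than $\epsilon$ apart. By repeated halving of radii, a ball of radius $2^i\epsilon$ centered in $\mathcal M$ contains at most $e^{(i+1)D}$ points of $\mathcal G$. In particular $\mathcal G$ is finite.

For $u,v\in\mathcal G$, put $\Delta=|u(x)-v(x)|$ and use the bandwidth $h=\eta\sqrt\Delta$, where $\eta$ is a small constant. Define the antisymmetric statistic
$$T_{u,v}(x,y)=h^3\{K_h(v(x)-y)-K_h(u(x)-y)\},$$
with $T_{u,v}=0$ where $\Delta=0$. It is bounded by a constant, and $\mathbb E[T_{u,v}^2\mid X]\le Ch^3\Delta^2\le C\Delta^{7/2}$. Since $|(K_h*f-f)'|\le C_0h^2$, Assumption 1(ii)–(iii) gives, for small $\eta$,
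$$\mathbb E[T_{u,v}\mid X]\le h^3\{-c(v-m)^2+C(u-m)^2+C_0\eta^2\Delta^2\}\le-c\Delta^{7/2}+C\Delta^{3/2}(u-m)^2 .$$

Fix $u\in\mathcal G$ with $\|u-m\|_*\le\epsilon$. By Hölder's inequality, $\mathbb ET_{u,v}\le-c\|u-v\|_*^{7/2}$ whenever $\|u-v\|_*\ge2^{i_0}\epsilon$, for a large constant $i_0$. For such $v$, Bernstein's inequality gives
$$\mathbb P\Big\{\sum_iT_{u,v}(X_i,Y_i)\ge0\Big\}\le\exp(-cn\|u-v\|_*^{7/2}).$$

For $u'\in\mathcal G$, let $\varrho(u')$ be the largest $\|u'-v\|_*$ over $v\in\mathcal G$ with $\sum_iT_{u',v}(X_i,Y_i)\ge0$. Let $\hat m$ minimize $\varrho$. By antisymmetry, $\|\hat m-u\|_*\le\max\{\varrho(\hat m),\varrho(u)\}=\varrho(u)$. Enlarging $i_0$ if necessary,
$$\mathbb E\varrho(u)\le2^{i_0}\epsilon+\sum_{i\ge i_0}2^{i+1}\epsilon\exp\{D(i+2-c2^{7i/2})\}\le C\epsilon .$$
This proves Theorem 6. ∎
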